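\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\ii}{\mathrm i}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sine}{\operatorname{Sine}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{The natural boundary of $\Sine_\beta$ pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
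\begin{document}
\maketitle

\begin{abstract}
At every nonzero separation, the pair correlation function of $\Sine_\beta$
extends continuously in $\beta$ to the closed half-plane $\Ree\beta\ge0$, and
the imaginary axis is its natural boundary. Away from $\beta=0$ the extension is
smooth up to the axis, its Taylor series at every point of the axis diverges,
and we find the exact growth rate of its derivatives. Correlations of all orders
have the same smooth extension, and the same natural boundary outside a set of
dilations of capacity zero. The proof rests on a lacunary series, obtained from
the circular ensemble by contour deformation and an energy estimate for loop
equations.
\end{abstract}

\section{Introduction}
Consider the $\Sine_\beta$ process $\Xi_\beta$ with intensity $1/(2\pi)$. Its
correlation functions are determined by
\[
 \E\sum^{\ne}_{x_1,\ldots,x_n\in\Xi_\beta}f(x_1,\ldots,x_n)
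 =\int_{\R^n}f(x)\rho^{(n)}_\beta(x)\,dx
\]
for Borel functions $f\ge0$. We always take the version that is continuous on
tuples of distinct points.

\begin{theorem}[Exact domain of the pair correlation]\label{thm:main}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] The function $\beta\mapsto\rho^{(2)}_\beta(0,\lambda)$ extends from
$(0,\infty)$ to the closed half-plane $\{\Ree\beta\ge0\}$. The extension is
jointly continuous in $(\beta,\lambda)$, holomorphic in the open half-plane, and
infinitely differentiable on $\{\Ree\beta\ge0\}\setminus\{0\}$.
\item[(ii)] For every nondegenerate compact interval
$I\subset\ii\R\setminus\{0\}$,
\begin{equation}\label{eq:growth}
 \max_{\beta\in I}\big|\partial_\beta^r\rho^{(2)}_\beta(0,\lambda)\big|^{1/r}
 \sim\frac{2}{e^2}\,\frac{r^2}{\log r},\qquad r\to\infty.
\end{equation}
\item[(iii)] The Taylor series at every point of $\ii\R\setminus\{0\}$ has radius
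of convergence zero. In particular, the imaginary axis is a natural boundary.
\end{enumerate}
\end{theorem}

Exact formulas for the correlation functions are classical for $\beta=1,2,4$ and
are known for even integer $\beta$; see \citet{Forrester10}. For general
$\beta>0$, \citet{QV25} represented the pair correlation by a diffusion and
showed that it is continuous in $\beta$, and \citet{AN26} gave a formula for all
orders. \citet{LQVV26} then proved that the pair correlation is holomorphic in
the open half-plane $\Ree\beta>0$. Their estimates contain the factor
$|\beta|/\Ree\beta$, and they do not decide what happens at the imaginary axis or
beyond it. Theorem~\ref{thm:main} settles both questions. The obstruction arises
only in the infinite system: the correlation functions of a finite circular
ensemble are ratios of integrals of complex powers, and hence are meromorphic in
the whole $\beta$-plane \citep{Atiyah70}.

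\begin{theorem}[Higher correlations]\label{thm:higher}
Let $n\ge2$ and $x=(x_1,\ldots,x_n)$ with $x_1<\cdots<x_n$.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main}(i) holds for $\rho^{(n)}_\beta(x)$, with joint
continuity in $(\beta,x)$. The value at $\beta=0$ is $(2\pi)^{-n}$, and for every
compact $Q\subset\{\Ree\beta\ge0\}\setminus\{0\}$,
\begin{equation}\label{eq:upper}
 \limsup_{r\to\infty}\frac{\log r}{r^2}
 \max_{\beta\in Q}\big|\partial_\beta^r\rho^{(n)}_\beta(x)\big|^{1/r}\le\frac2{e^2}.
\end{equation}
\item[(ii)] For all $s>0$ outside a set of logarithmic capacity zero, the
imaginary axis is a natural boundary of $\beta\mapsto\rho^{(n)}_\beta(sx)$.
\end{enumerate}
\end{theorem}

The exceptional set in (ii) has Hausdorff dimension zero. It is empty for $n=2$
by Theorem~\ref{thm:main}. We do not know whether it is empty for $n\ge3$.

Both theorems come from a series whose $m$th term describes a cluster of $m$
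particles. Throughout we write
\[
 \gamma=\beta/2,\qquad q=e^{2\pi\ii\gamma},\qquad g_j=\Gamma(1+j\gamma),\qquad
 \Delta(\xi)=\prod_{i<j}(\xi_j-\xi_i).
\]
By conjugation symmetry it suffices to treat $\Imm\gamma\ge0$. A \emph{word} is a
finite sequence of letters $\X,\Y$ with exactly $n$ letters $\X$. A word $W$ of
length $m$ prescribes the relative order of the fixed points $x_1<\cdots<x_n$
(the letters $\X$) and of variables $y_1<\cdots<y_{m-n}$ (the letters $\Y$). We
write $\int_W dy$ for the integral over this region, and $\xi=(x,y)$. A word is
\emph{reduced} if it begins and ends with $\X$, and $\cW_m$ is the set of reduced
words of length $m$. Their regions partition the set of increasing $y$ in
$[x_1,x_n]^{m-n}$, up to a null set. Put
\begin{equation}\label{eq:K}
 K_m=\frac{\gamma^{\gamma m(m-1)}g_1^m}{(2\pi)^m}\prod_{j=0}^{m-1}\frac{g_j}{g_{m+j}}.
\end{equation}

\begin{proposition}[Series representation]\label{prop:series}
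For $\Ree\gamma\ge0$ and $\Imm\gamma>0$, the extension in
Theorem~\ref{thm:higher} is given by
\begin{equation}\label{eq:series}
 \rho^{(n)}_{2\gamma}(x)=\sum_{m\ge n}T_m,\qquad
 T_m=K_m\sum_{W\in\cW_m}c_W(q)\int_W|\Delta(\xi)|^{2\gamma}\Psi_m(\xi)\,dy.
\end{equation}
Here $\Psi_m$ is the entire function of $\xi$ defined in
Section~\ref{sec:loop}, and $c_W$ is the rational function defined in
Section~\ref{sec:coefficients}.
\end{proposition}

The series is obtained by the contour method of \citet{DF85}, which \citet{FR12}
used to expand Selberg correlation integrals with finitely many particles. For
real $\beta$ and merging points, the leading behavior $K_n|\Delta(x)|^\beta$ was
proved by \citet{AN26}. \citet{Fang26} wrote the constant in the form
\eqref{eq:K} and found the next term when $n\beta\le1$. For $n=2$ and
$\beta<1/2$ that term contains the factor $1-\sec\pi\beta$, which is our
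$c_{\X\Y\X}$.

When $n=2$ there is one reduced word of each length, and $T_m$ can be compared
with the Selberg integral
\begin{equation}\label{eq:S}
 S_m=\int_{[0,1]^{m-2}}|\Delta(0,1,y)|^{2\gamma}\,dy
 =\prod_{j=2}^{m-1}\frac{g_j^2\,g_{j-1}}{\Gamma(2+(m+j-1)\gamma)\,g_1}.
\end{equation}
The comparison remains valid slightly to the left of the imaginary axis. Let
\[
 \Sigma=\{\gamma\ne0:0<\arg\gamma\le3\pi/4\},\qquad \Pi(q)=\prod_{k\ge1}(1-q^k).
\]

\begin{proposition}[Terms of the pair series]\label{prop:terms}
Let $x=(-\lambda/2,\lambda/2)$. Then $T_m$ is holomorphic on
$\{\Imm\gamma>0,\ \Ree\gamma>-1/m\}$. For every compact $Q\subset\Sigma$,
\[
 T_m=(1+o(1))\,\Pi(q)^2e^{-\gamma\lambda^2/64}\,
 \frac{K_mS_m}{(m-2)!}\,\lambda^{\gamma m(m-1)+m-2},\qquad m\to\infty,
\]
uniformly on $Q_m=Q\cap\{\Ree\gamma\ge-3/(4m)\}$.
\end{proposition}

On the imaginary axis, $T_m$ therefore has modulus $e^{-m\log m+O(m)}$ and
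oscillates with frequency asymptotic to $m^2\log m$. The decay gives smoothness.
The growing gaps between frequencies exclude analyticity, as in Fabry's gap
theorem.

Section~\ref{sec:prelim} collects the normalizing constants and analytic tools.
Sections~\ref{sec:loop} and~\ref{sec:contour} construct the expansion for the
finite circular ensemble. Section~\ref{sec:limit} passes to the limit and reaches
the closed half-plane. Sections~\ref{sec:terms} and~\ref{sec:gap} prove
Proposition~\ref{prop:terms} and finish the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:higher} proves Theorem~\ref{thm:higher}(ii).

\section{Preliminaries}\label{sec:prelim}
We fix $n$ and an arbitrary $L\ge1$, and consider $|x_i|\le L$ and
$|\gamma|\le L$. Positive constants $c,C$ may depend on $n$, $L$ and on the
compact set under discussion, and from Section~\ref{sec:smooth} onward on $x$.
They never depend on $m,d,N,r$. For $\Imm\gamma>0$ put
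\[
 \sigma=|\gamma|/\Imm\gamma\ge1 .
\]
We use the convention $d^{-d}=1$ for $d=0$.

\subsection{The circular ensemble and its constants}
The circular ensemble has density proportional to
$|\Delta(e^{\ii\theta_1},\ldots,e^{\ii\theta_N})|^{2\gamma}$ on $(-\pi,\pi)^N$.
In the coordinates $y_j=2N\tan(\theta_j/2)$ the density is
\begin{equation}\label{eq:ensemble}
 \frac1{Z_N}|\Delta(y)|^{2\gamma}\prod_{j=1}^Nw(y_j),\qquad
 w(y)=(1+\varepsilon^2y^2)^{-\gamma(N-1)-1},\qquad \varepsilon=\frac1{2N}.
\end{equation}
For real $\gamma>0$, the points $N\theta_j$, and hence the points $y_j$, converge
in distribution to $\Xi_{2\gamma}$ \citep{KS09}. This limit is the process of
\citet{VV09}; see \citet{Nakano14} and \citet{VV17}. Let $\rho_N(\gamma,x)$ be the
$n$-point correlation function of \eqref{eq:ensemble}.

Selberg's formula gives \eqref{eq:S}, with absolute convergence for
$\Ree\gamma>-1/(m-1)$. For $\Ree\gamma,\Ree\alpha\ge0$, Morris's formula reads
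\[
 \int_{(-\pi,\pi)^M}|\Delta(e^{\ii\theta})|^{2\gamma}
 \prod_{j=1}^M|1-e^{\ii\theta_j}|^{2\alpha}\,\frac{d\theta_j}{2\pi}
 =\prod_{j=0}^{M-1}\frac{\Gamma(1+2\alpha+j\gamma)\,g_{j+1}}{\Gamma(1+\alpha+j\gamma)^2\,g_1};
\]
see \citet{FW08} for both. It gives
$Z_N=(2\pi N)^NN^{\gamma N(N-1)}g_N/g_1^N$, so $\rho_N$ is holomorphic on
$\Ree\gamma>0$. With $M=N-m$ and $\alpha=m\gamma$ it also gives
\begin{equation}\label{eq:KN}
\begin{aligned}
 K_{m,N}&:=\frac{N!}{M!\,Z_N}\int_{\R^M}|\Delta(z)|^{2\gamma}
 \prod_{j=1}^M|z_j|^{2m\gamma}w(z_j)\,dz\\
 &\phantom{:}=K_m\prod_{j=1}^{m-1}\Big(1-\frac jN\Big)\frac{g_{N+j}}{g_{N-j}(N\gamma)^{2j\gamma}}.
\end{aligned}
\end{equation}
Set $K_{m,\infty}=K_m$. With $\phi(t)=t\log t$, define
\begin{align*}
 \theta_m&=\sum_{j=0}^{m-1}\big(\phi(m+j)-\phi(j)\big)-m(m-1),&
 \widehat K_m&=e^{\gamma\theta_m}K_m,\\
 \vartheta_m&=\sum_{j=2}^{m-1}\big(\phi(m+j-1)-2\phi(j)-\phi(j-1)\big),&
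 \widehat S_m&=e^{\gamma\vartheta_m}S_m.
\end{align*}

\begin{lemma}[Size of the constants]\label{lem:constants}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\theta_{m+1}-\theta_m=2m\log m+O(m)$ and
$\vartheta_{m+1}-\vartheta_m=O(m)$. Moreover,
$\max_{[0,1]^m}\Delta^2=e^{-\vartheta_m}$.
\item[(b)] If $\Ree\gamma\ge0$ and $0<|\gamma|\le L$, then
$|K_{m,N}|\le C^me^{-\theta_m\Ree\gamma}$ for $m\le N\le\infty$, and
$K_{m,N}\to K_m$ as $N\to\infty$.
\item[(c)] Uniformly on compact subsets of $\{\gamma\ne0:|\arg\gamma|\le3\pi/4\}$,
\[
 |\widehat K_{m+1}/\widehat K_m|\asymp1,\qquad
 |\widehat S_{m+1}/\widehat S_m|\asymp1,\qquad
 \partial_\gamma\log(\widehat K_m\widehat S_m)=O(\log m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(z)=\Gamma(1+z)(e/z)^z$, $h(0)=1$, and $h_j=h(j\gamma)$. For
$|\arg z|\le3\pi/4$, Stirling's formula gives $|h(z)|\asymp(1+|z|)^{1/2}$ and
$zh'(z)/h(z)=\frac12+O(1/|z|)$. Substitute
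$g_j=h_j(\gamma/e)^{j\gamma}e^{\gamma\phi(j)}$ in \eqref{eq:K} and \eqref{eq:S}.
The powers of $\gamma^\gamma$ cancel, leaving
\[
 \widehat K_m=\Big(\frac{h_1}{2\pi}\Big)^m\prod_{j=0}^{m-1}\frac{h_j}{h_{m+j}},\qquad
 \widehat S_m=h_1^{2-m}\prod_{j=2}^{m-1}
 \frac{h_j^2h_{j-1}}{(1+(m+j-1)\gamma)\,h_{m+j-1}}.
\]
Passing from $m$ to $m+1$ multiplies these by
\[
 \frac{h_1h_m^2}{2\pi h_{2m}h_{2m+1}}\qquad\text{and}\qquad
 \frac{h_m^2h_{m-1}h_{m+1}(1+(m+1)\gamma)}{h_1h_{2m-1}h_{2m}(1+(2m-1)\gamma)(1+2m\gamma)},
\]
both of order one. The $j$th factor of each product has logarithmic derivative
$O(1/(j+1))$, and the prefactors combine to $(2\pi)^{-m}h_1^2$. This proves (c).

The increments in (a) follow directly from the definitions. The maximum of
$\Delta^2$ is attained at a configuration containing $0$ and $1$, so it equals
$\lim_{\gamma\to+\infty}S_m^{1/\gamma}=e^{-\vartheta_m}$.

For (b), we have $|\widehat K_m|\le C^m$, and
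\[
 \frac{g_{N+j}}{g_{N-j}(N\gamma)^{2j\gamma}}
 =\frac{h_{N+j}}{h_{N-j}}\exp\Big(\gamma\int_0^j\log(1-t^2/N^2)\,dt\Big).
\]
This tends to one as $N\to\infty$. For $j<m\le N$ its modulus is at most
$C\sqrt{(m+j)/(m-j)}$, and $\prod_{j<m}(m+j)/(m-j)\le4^m$.
\end{proof}

\subsection{Analytic tools}
We use Vitali's convergence theorem and the two-constants theorem
\citep[Section~4.3]{Ransford95}. The latter says that if $f$ is holomorphic with
$|f|\le A$ in a domain, and $|f|\le tA$ on a boundary arc or slit, then
$|f(z)|\le t^{\omega(z)}A$, where $\omega$ is the harmonic measure of the arc or
slit. We need two further facts.

\begin{lemma}[Levinson's theorem]\label{lem:levinson}
Fix $A,a,b>0$. The holomorphic functions on $\{|\Ree z|<a,\ |\Imm z|<b\}$ that
satisfy $\log|f(z)|\le A|\Imm z|^{-2}$ are uniformly bounded on each compact
subset of this rectangle.
\end{lemma}
This is a special case of the $\log\log$ theorem of \citet{Levinson40}; the
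general statement is recalled in \citet[Section~1]{Logunov14}.

\begin{lemma}[Radius of a Hartogs series]\label{lem:hartogs}
Let $f(z,t)=\sum_kf_k(t)z^k$ be holomorphic on $\{|z|<a\}\times\C$. Either $f$
extends holomorphically to $\{|z|<a'\}\times\C$ for some $a'>a$, or the series has
radius of convergence exactly $a$ for all $t$ outside a set of capacity zero.
\end{lemma}
\begin{proof}
This is a classical argument of Hartogs and Lelong. The subharmonic functions
$k^{-1}\log|f_k|$ are locally uniformly bounded above, and their upper limit $u$
is at most $-\log a$. Its upper regularization $u^*$ is subharmonic and equals $u$
outside a set of capacity zero \citep[Section~3.4]{Ransford95}. Being bounded
above on $\C$, $u^*$ is constant, possibly $-\infty$. If the constant is
$-\log a$, the second alternative holds. Otherwise Hartogs's lemma gives the
first.
\end{proof}

\section{Loop equations and the entire factors}\label{sec:loop}
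Let $\cP=\C[p_1,p_2,\ldots]$ with $\deg p_k=k$, let $\cP_d$ be its homogeneous
part of degree $d$, and write $\partial_k=\partial/\partial p_k$. For a partition
$\mu$ with $\ell(\mu)$ parts, of which $m_k$ equal $k$, put
$p_\mu=\prod_ip_{\mu_i}$ and $z_\mu=\prod_kk^{m_k}m_k!$. We evaluate elements of
$\cP$ at a vector $v$ by $p_k(v)=\sum_jv_j^k$. Define
\begin{align*}
 \cD&=\sum_{k,l\ge1}\big(kl\,p_{k+l}\partial_k\partial_l
   +\gamma(k+l)p_kp_l\partial_{k+l}\big)+(1-\gamma)\sum_{k\ge1}k(k-1)p_k\partial_k,\\
 \cR_M&=\sum_{k,l\ge1}kl\,p_{k+l-2}\partial_k\partial_l
   +\sum_{k\ge2}\Big(\gamma\sum_{i=0}^{k-2}p_ip_{k-2-i}+(1-\gamma)(k-1)p_{k-2}\Big)k\partial_k,
\end{align*}
where $p_0$ stands for the number $M$. The operator $\cD$ preserves degree and
$\cR_M$ lowers it by two. Up to normalization, $\cD$ is the operator whose
eigenfunctions are the Jack polynomials \citep{Stanley89}; for the link with
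Selberg averages see \citet{Kaneko93}.

\begin{lemma}[Loop equation]\label{lem:loop}
Let $\varrho(v)=|\Delta(v)|^{2\gamma}\prod_{j=1}^M|v_j^2-\eta|^{\alpha-1}$, with
$\eta$ real. For $f\in\cP_d$, away from the singularities of $\varrho$,
\[
 \sum_{j=1}^M\partial_{v_j}\big((v_j^2-\eta)\,\varrho\,\partial_{v_j}f\big)
 =\varrho\cdot\big(\cD f+2d(\alpha+\gamma(M-1))f-\eta\cR_Mf\big).
\]
\end{lemma}
\begin{proof}
After division by $\varrho$, the left side is
\[
 \sum_j(v_j^2-\eta)\partial_{v_j}^2f
 +2\gamma\sum_{i\ne j}\frac{v_j^2-\eta}{v_j-v_i}\partial_{v_j}f+2\alpha df.
\]
Insert $\partial_{v_j}f=\sum_kkv_j^{k-1}\partial_kf$ and use
$2\sum_{i\ne j}v_j^{k+1}/(v_j-v_i)=\sum_{l=0}^kp_lp_{k-l}-(k+1)p_k$ for $k\ge0$.
For $k=-1$ the sum over $i\ne j$ vanishes.
\end{proof}

For $1\le m\le N\le\infty$, let $\Lambda=\Lambda_{m,N}$ be the linear functional on
$\cP$ with
\begin{equation}\label{eq:Lambda}
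 \Lambda[1]=1,\qquad
 \Lambda\big[(\cD-2m\gamma d)f\big]=-\Lambda\big[\varepsilon^2\cR_{N-m}f\big],
 \qquad f\in\cP_d,\ d\ge1.
\end{equation}
When $N=\infty$, the operator $\varepsilon^2\cR_{N-m}$ is replaced by its limit
$\frac\gamma2\partial_2$. The next lemma shows that $\Lambda$ is well defined.

\begin{lemma}[Energy bound]\label{lem:energy}
Let $\Imm\gamma>0$ and $|\gamma|\le L$. If $N<\infty$, assume also
$|\gamma|\ge1/L$. Then $\cD-2m\gamma d$ is invertible on $\cP_d$ for $d\ge1$, and
\begin{equation}\label{eq:energy}
 \sum_{\mu\vdash d}\frac{|\gamma|^{\ell(\mu)}}{z_\mu}\big|\Lambda_{m,N}[p_\mu]\big|^2
 \le(C\sigma)^d\Big(\frac1m+\frac d{N^2}\Big)^dd^{-d/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu=\sqrt\gamma$, with $\Imm\nu>0$, and put $u_k=\nu p_k$. Give $\cP$ the
inner product in which the monomials $u_\mu$ are orthogonal with
$\|u_\mu\|^2=z_\mu$. The adjoint of multiplication by $u_k$ is
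$u_k^*=k\,\partial/\partial u_k$, and
\[
 \cD=\nu(\mathcal C+\mathcal C^*)+(1-\nu^2)\mathcal E,\qquad
 \mathcal C=\sum_{k,l}u_ku_lu_{k+l}^*,\qquad
 \mathcal E=\sum_k(k-1)u_ku_k^*\ge0.
\]
For $f\in\cP_d$ put $\|f\|_+^2=\langle\mathcal Ef,f\rangle+m(d+1)\|f\|^2$. If
$d\ge1$, then
\[
 \Imm\big(\nu^{-1}\langle(\cD-2m\gamma d)f,f\rangle\big)
 =\Imm(\nu^{-1}-\nu)\langle\mathcal Ef,f\rangle-2md\,\Imm\nu\,\|f\|^2
 \le-\Imm\nu\,\|f\|_+^2.
\]
Since $2|\nu|\Imm\nu\ge\Imm\gamma$, we get
\begin{equation}\label{eq:coercive}
 |\langle(\cD-2m\gamma d)f,f\rangle|\ge\tfrac12\Imm\gamma\,\|f\|_+^2,
\end{equation}
which proves invertibility.

Now take $f\in\cP_d$ and $g\in\cP_{d-2}$ with $\|f\|_+=\|g\|_+=1$. Because
$\sum_ku_ku_k^*$ is the degree operator,
\[
 \|f\|^2\le\frac C{md},\qquad \sum_k\|u_k^*f\|^2\le\frac1m,\qquad
 \sum_kk\|u_k^*f\|^2\le1,\qquad \sum_{k,l}\|u_k^*u_l^*f\|^2\le\frac dm,
\]
and the same bounds hold for $g$. In the new variables,
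\begin{align*}
 \cR_M={}&\nu\big(\gamma M^2+(1-\gamma)M\big)u_2^*
  +\gamma M\Big((u_1^*)^2+2\sum_{k\ge3}u_{k-2}u_k^*\Big)\\
 &+\nu\sum_{k+l\ge3}u_{k+l-2}u_k^*u_l^*+\nu\sum_{k,l\ge1}u_ku_lu_{k+l+2}^*
  +(1-\gamma)\sum_{k\ge3}(k-1)u_{k-2}u_k^*.
\end{align*}
In $\langle\cR_Mf,g\rangle$, move each multiplication operator to $g$ and apply
Cauchy--Schwarz to the sums. For $M\le N$, the two terms on the first line
contribute at most $CN^2/(m\sqrt d)$ and $CN/m$. The second line contributes at
most $C\sqrt d$. Since $N\le N^2/\sqrt d+\sqrt d$,
\[
 |\langle\varepsilon^2\cR_{N-m}f,g\rangle|
 \le\frac{C|\gamma|}{\sqrt d}\Big(\frac1m+\frac d{N^2}\Big).
\]
For $N<\infty$ the factor $|\gamma|$ was inserted using $|\gamma|\ge1/L$. For
$N=\infty$ the operator is $\gamma\nu u_2^*/4$, and the bound holds directly.

Write $\Lambda[f]=\langle f,\Omega_d\rangle$ on $\cP_d$. Then $\Omega_0=1$ and
$\Omega_d=0$ for odd $d$. Taking $f=\Omega_d$ in \eqref{eq:Lambda} and using
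\eqref{eq:coercive} gives
\[
 \|\Omega_d\|_+\le\frac{C\sigma}{\sqrt d}\Big(\frac1m+\frac d{N^2}\Big)\|\Omega_{d-2}\|_+ .
\]
Iterate, and use $\|\Omega_0\|_+^2=m$ and $\|\Omega_d\|^2\le\|\Omega_d\|_+^2/m$.
The left side of \eqref{eq:energy} is $\|\Omega_d\|^2$.
\end{proof}

For $\xi\in\C^m$, apply $\Lambda_{m,N}$ in the variables $v$ to the formal
expansion of
\[
 \prod_{i,j}(1-\xi_iv_j)^{2\gamma}=\exp\Big(-2\gamma\sum_{k\ge1}\frac{p_k(\xi)p_k(v)}k\Big).
\]
This defines the formal series
\begin{equation}\label{eq:Psi}
 \Psi_{m,N}=\sum_{d\ge0}\psi_d,\qquad
 \psi_d(\xi)=\sum_{\mu\vdash d}\frac{(-2\gamma)^{\ell(\mu)}}{z_\mu}\Lambda_{m,N}[p_\mu]\,p_\mu(\xi).
\end{equation}
Set $\Psi_m=\Psi_{m,\infty}$. By \eqref{eq:Lambda}, $\Psi_{m,N}\to\Psi_m$
coefficientwise.

\begin{corollary}[Bounds on the entire factors]\label{cor:Psi}
Fix $D\ge1$. Under the assumptions of Lemma~\ref{lem:energy}, if $|\xi_i|\le L$ and
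$d\le DN^2$, then
\begin{equation}\label{eq:psibound}
 |\psi_d(\xi)|\le e^{m/2}(C\sigma)^{d/2}d^{-d/4},
\end{equation}
where $C$ also depends on $D$. The sum of the right side over $d$ is at most
$e^{m/2+C\sigma^2}$. In particular, $\Psi_m$ is entire in $\xi$ and holomorphic on
$\Imm\gamma>0$. It tends to one, locally uniformly in $\xi$, as $\gamma\to0$ along
the positive imaginary axis.
\end{corollary}
\begin{proof}
Apply Cauchy--Schwarz to \eqref{eq:Psi}. One factor is \eqref{eq:energy}. With
$t=4|\gamma|m^2$, the other is
\[
 \sum_{\mu\vdash d}\frac{|4\gamma|^{\ell(\mu)}|p_\mu(\xi)|^2}{z_\mu}
 \le L^{2d}\sum_{\mu\vdash d}\frac{t^{\ell(\mu)}}{z_\mu}
 =L^{2d}\,\frac{t(t+1)\cdots(t+d-1)}{d!}\le C^d\Big(1+\frac{m^2}d\Big)^d.
\]
As $m\le N$, we have $(1+m^2/d)(1/m+d/N^2)\le(D+2)(1+m/d)$, and
$(1+m/d)^d\le e^m$. This proves \eqref{eq:psibound}. For $d\ge1$ the displayed
sum tends to zero with $\gamma$, so the last claim follows by dominated
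convergence.
\end{proof}

\section{Contour deformation in the finite ensemble}\label{sec:contour}
\subsection{The coefficients}\label{sec:coefficients}
For a word $U$, let $U_j$ be the word obtained by inserting $\Y$ after its first
$j$ letters. For reduced $U$ of length $\ell$ and $a,b\ge0$, consider the
substitution
\begin{equation}\label{eq:rule}
 \Y^{a+1}U\Y^b\ \longmapsto\ -\sum_{j=1}^{\ell-1}q^{a+j}\,\frac{1-q}{1-q^{a+1}}\cdot
 \frac{1-q^{2\ell+b-2j}}{1-q^{2\ell+a+b}}\ \Y^aU_j\Y^b.
\end{equation}
Start with the formal sum of all words of length $m$. Apply \eqref{eq:rule} until
no word begins with $\Y$, and then its mirror image until no word ends with $\Y$.
The result is, by definition, $\sum_{W\in\cW_m}c_W(q)W$. Each $c_W$ is a real
rational function with no poles in $\{|q|<1\}\cup\{1\}$.

\begin{lemma}[Size and limit of the coefficients]\label{lem:c}
For $\Imm\gamma>0$ and $W\in\cW_m$ we have $|c_W|\le(e\sigma)^{2m}$. If $W$ has the
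form $\X\Y^k\cdots\Y^k\X$, with the two blocks $\Y^k$ disjoint, then
\begin{equation}\label{eq:climit}
 c_W(q)=\Pi(q)^2+O(|q|^{k/2}),
\end{equation}
uniformly in $W$, in $k$, and in $|q|\le q_0$ for any fixed $q_0<1$.
\end{lemma}
\begin{proof}
A sequence of substitutions ending in $W$ is determined by $W$, by the numbers
$A,B$ of left and right steps, and by the insertion positions
$j_1,\ldots,j_A$ and $j_1',\ldots,j_B'$, counted from the respective ends. We call
these data a history, and number the left steps so that the $i$th has $a+1=i$.
Thus $c_W$ is a sum over histories of products of coefficients from
\eqref{eq:rule}.

For $l\ge1$,
\[
 1-|q|^l\le|1-q^l|\le2\pi|\gamma|\int_0^l|q|^t\,dt=\sigma(1-|q|^l).
\]
Hence the moduli of the coefficients in \eqref{eq:rule} sum to at most
\[
 \sigma^2\frac{1-|q|^m}{1-|q|^{a+1}}\le\frac{\sigma^2m}{a+1}.
\]
Therefore $|c_W|\le\sum_{A+B\le m}(\sigma^2m)^{A+B}/(A!B!)\le(e\sigma)^{2m}$.

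For \eqref{eq:climit}, first omit the last fraction in \eqref{eq:rule} and allow
all $A\ge0$ and all $j_i\ge1$. By Euler's identity, the left steps then have
total weight
\[
 \sum_{A\ge0}\prod_{i=1}^A\Big(-\sum_{j\ge1}q^{i-1+j}\frac{1-q}{1-q^i}\Big)
 =\sum_{A\ge0}\prod_{i=1}^A\frac{-q^i}{1-q^i}=\Pi(q),
\]
and so do the right steps. With or without the last fraction, the $i$th step has
modulus at most $C|q|^{i-1+j_i}$. The sum of the products of these bounds stays
bounded after multiplying each product by $|q|^{-(A+\sum j_i)/2}$. So in both
sums, the data with $A+\sum j_i>k$ or $B+\sum j_i'>k$ contribute $O(|q|^{k/2})$.

All the remaining data are histories of $W$, since undoing them only deletes
letters from the two blocks $\Y^k$. At each of their left steps we have
$a+\ell+b=m-1$, and so
\[
 2\ell+a+b\ge2\ell+b-2j\ge m-1-a-j\ge k.
\]
The right steps are symmetric. Each of the at most $2k$ omitted fractions is thus
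$1+O(|q|^k)$, and \eqref{eq:climit} follows.
\end{proof}

\subsection{The expansion}
\begin{proposition}[Expansion for finite $N$]\label{prop:finite}
Let $\Ree\gamma>0$, $\Imm\gamma>0$, $1/L\le|\gamma|\le L$ and $N>\max(n,2L)$. There
are holomorphic functions $H_n,\ldots,H_N$ on $\{|s|<N/(2L)\}$ such that
\begin{equation}\label{eq:finite}
 \rho_N(\gamma,x)=\sum_{m=n}^NH_m(1),\qquad |H_m(s)|\le N^{CN^2}\sigma^{2N}.
\end{equation}
As formal power series in $s$,
\begin{equation}\label{eq:taylor}
 H_m(s)=K_{m,N}\sum_{W\in\cW_m}c_W\int_W|\Delta(\xi)|^{2\gamma}\,
 \Psi_{m,N}(s\xi)\prod_{i=1}^mw(s\xi_i)\,dy.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Splitting the integral.} For an auxiliary parameter $\delta\ge0$, put
$w_\delta(y)=w(y)(1+\varepsilon^2y^2)^{-\delta/2}$ and
\[
 \rho^\delta(x)=\frac{N!}{(N-n)!\,Z_N}\prod_{i=1}^nw_\delta(x_i)
 \int_{\R^{N-n}}|\Delta(x,y)|^{2\gamma}\prod_j|y_j-x_1|^\delta w_\delta(y_j)\,dy.
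\]
Thus $\rho^0=\rho_N$. Fix $0<R\le N$. Let $\mathcal A_m$ be the space of functions
$G(x,y)$ of $m$ complex variables that are continuous on the polydisk
$\{|x_i|\le R/2,\ |y_j|\le R\}$, holomorphic inside, and symmetric in $y$. We use
the supremum norm. For increasing real $x$ in $[-R/2,R/2]^n$ and any word $W$ of
length $m$, put
\[
 [W,G]=\int_W\mathbf 1_{\{\max|y_j|<R\}}\,|\Delta(\xi)|^{2\gamma}
 \prod_j|y_j-x_1|^\delta\,G(\xi)\,dy.
\]
Sort the integration variables according to whether they lie in $(-R,R)$. This
gives
\begin{equation}\label{eq:split}
 \rho^\delta(x)=\sum_{m=n}^N\ \sum_{W\text{ of length }m}[W,G_m],
\end{equation}
where, with $M=N-m$ and principal branches,
\begin{multline}\label{eq:G}
 G_m(\xi)=\frac{N!}{M!\,Z_N}\prod_{i=1}^mw_\delta(\xi_i)
 \int_{(\R\setminus[-R,R])^M}|\Delta(z)|^{2\gamma}\\
 \times\prod_{j=1}^M\Big(|z_j|^{2m\gamma+\delta}w_\delta(z_j)
 \Big(1-\frac{x_1}{z_j}\Big)^\delta\prod_{i=1}^m\Big(1-\frac{\xi_i}{z_j}\Big)^{2\gamma}\Big)dz.
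\end{multline}
Since $|\xi_i/z_j|\le1$, we have $G_m\in\mathcal A_m$, and $\|G_m\|$ stays bounded
as $R\to0$. For $R=N$ and $\delta=0$, we have $|w(\xi_i)|\le C^N$. The formula for
$Z_N$ and \eqref{eq:KN} at the parameter $\Ree\gamma$ then give
$\|G_m\|\le N^{CN^2}$.

\emph{Reduction to reduced words.} Let $V=\Y^aU\Y^b$ have length $m-1$, with $U$
reduced of length $\ell$, and let $G\in\mathcal A_m$. For a configuration $\xi$ of
type $V$, apply Cauchy's theorem to
\[
 \zeta\longmapsto(x_1-\zeta)^\delta\prod_{i=1}^{m-1}(\xi_i-\zeta)^{2\gamma}\,G(\xi,\zeta)
\]
on the lower and upper halves of the disk $|\zeta|\le R$, with all arguments zero
at $\zeta=-R$. As $\zeta$ moves to the right along the diameter, it gains a factor
$q^{\pm1}$ at each $\xi_i$ and a further factor $\chi^{\pm1}$ at $x_1$. Here
$\chi=e^{\ii\pi\delta}$, and the plus sign belongs to the lower half. Write
$(k)=1+q+\cdots+q^{k-1}$, and put
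\[
 I_-=[\Y^{a+1}U\Y^b,G],\qquad I_j=[\Y^aU_j\Y^b,G],\qquad I_+=[\Y^aU\Y^{b+1},G].
\]
After integration over $\xi$ we obtain
\begin{align*}
 (a+1)I_-+\chi\sum_{j=1}^{\ell-1}q^{a+j}I_j+\chi q^{a+\ell}(b+1)I_+&=[V,B_+G],\\
 q^{-a}(a+1)I_-+\chi^{-1}\sum_{j=1}^{\ell-1}q^{-a-j}I_j
 +\chi^{-1}q^{-a-\ell-b}(b+1)I_+&=[V,B_-G],
\end{align*}
where $(a+1)$ and $(b+1)$ are the geometric sums just defined, and
\[
 B_\pm G(\xi)=\int_{-R}^R(-\zeta)^{2(m-1)\gamma+\delta}\Big(1-\frac{x_1}\zeta\Big)^\delta
 \prod_{i=1}^{m-1}\Big(1-\frac{\xi_i}\zeta\Big)^{2\gamma}G(\xi,\zeta)\,d\zeta
\]
is taken along the corresponding semicircle. The maps
$B_\pm:\mathcal A_m\to\mathcal A_{m-1}$ have norm $O(R^\delta)$ as $R\to0$. For
$R=N$ and $\delta=0$ their norm is at most $N^{CN}$.

Solving for $I_-$ and $I_+$, with $P=1-\chi^2q^{2\ell+a+b}\ne0$, gives
\begin{align*}
 P\cdot(a+1)I_-&=-\chi\sum_jq^{a+j}(1-q^{2\ell+b-2j})I_j
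   +[V,\,B_+G-\chi^2q^{2\ell+2a+b}B_-G],\\
 P\cdot(b+1)I_+&=-\sum_jq^{b+\ell-j}(1-\chi^2q^{a+2j})I_j
   +\chi q^{\ell+b}[V,\,q^aB_-G-B_+G].
\end{align*}
At $\delta=0$ these are \eqref{eq:rule} and its mirror image, up to a term with a
shorter word. Apply them to \eqref{eq:split} and to all terms that arise, using
the first identity whenever the word begins with $\Y$. Each step lowers the number
of letters outside the reduced core, so at most $N$ rounds are needed. We arrive
at
\[
 \rho^\delta(x)=\sum_{m=n}^N\sum_{W\in\cW_m}[W,\,c_W^\delta G_m+E_W],\qquad c_W^0=c_W.
\]
Here $E_W$ is a linear combination of functions $B_\pm\cdots B_\pm G_{m'}$ with
$m'>m$. Its coefficients and the numbers $c_W^\delta$ do not depend on $R$ or $x$,
and are real analytic in $\delta$.

Return to a fixed $x$ with $|x_i|\le L$, apply this identity to $sx$, and rescale
$y$. For $0<s<R/(2L)$ we obtain
\begin{equation}\label{eq:frobenius}
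 \rho^\delta(sx)=\sum_{m=n}^Ns^{\gamma m(m-1)+(m-n)(1+\delta)}H_m^\delta(s),
\end{equation}
where
\[
 H_m^\delta(s)=\sum_{W\in\cW_m}\int_W|\Delta(\xi)|^{2\gamma}\prod_j|y_j-x_1|^\delta\,
 (c_W^\delta G_m+E_W)(s\xi)\,dy
\]
is holomorphic for $|s|<R/(2L)$. Let $H_m=H_m^0$, computed with $R=N$. Initially
there are at most $2^{N+1}$ terms. Each round replaces a term by at most $N$
terms, with coefficients bounded by $4(1-|q|)^{-2}\le C\sigma^2$. The bounds on
$G_m$ and $B_\pm$ now give \eqref{eq:finite}.

\emph{Identification of the Taylor coefficients.} The exponents in
\eqref{eq:frobenius} have distinct imaginary parts. The summands are therefore
eigenfunctions of continuation around $s=0$ with distinct eigenvalues. It follows
that the germ of each $H_m^\delta$ at zero is independent of $R$.

Fix $d$, take $\delta>d+1$, and let $R\to0$. Since $\|E_W\|=O(R^\delta)$, Cauchy's
estimate shows that the Taylor coefficients of $E_W$ of degree $d$ tend to zero.
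Those of $G_m$ are integrals of symmetric polynomials of degree at most $d$ in
$v_j=1/z_j$, and they converge to the corresponding integrals over $\R^M$. In the
variables $v$, the measure
$|\Delta(z)|^{2\gamma}\prod_j|z_j|^{2m\gamma+\delta}w_\delta(z_j)\,dz$ is the
measure $\varrho(v)\,dv$ of Lemma~\ref{lem:loop}, with $\eta=-\varepsilon^2$ and
$\alpha=-\gamma(N-1)-\delta/2$. The density is absolutely continuous and
$O(|v_j|^{-2-\delta})$ in each variable, so in degrees at most $d$ the identity of
that lemma integrates to zero. The result is the recursion \eqref{eq:Lambda} with
$2m\gamma+\delta$ in place of $2m\gamma$.

The normalized solution $\Lambda^\delta$ of this recursion is rational in $\delta$
in each degree. By Lemma~\ref{lem:energy} it is regular at $\delta=0$, with value
$\Lambda_{m,N}$. Thus, for all large $\delta$, the coefficient of $s^d$ in
$H_m^\delta$ is found by deleting $E_W$ and replacing $G_m(\xi)$ by the formal
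series
\[
 K_{m,N}^\delta\prod_iw_\delta(\xi_i)\cdot
 \Lambda^\delta\Big[\exp\Big(-\sum_{k\ge1}\frac{2\gamma p_k(\xi)+\delta x_1^k}k\,p_k\Big)\Big],
\]
where $K^\delta_{m,N}$ is \eqref{eq:G} at $\xi=0$ and $R=0$. Clear the denominators
of $\Lambda^\delta$ in this identity, and compute $H_m^\delta$ with $R=N$. Both
sides are then real analytic for $\delta>0$ and continuous at $\delta=0$. Hence
the identity holds at $\delta=0$, which is \eqref{eq:taylor}.
\end{proof}

\section{Extension to the closed half-plane}\label{sec:limit}
This section proves Proposition~\ref{prop:series} and
Theorem~\ref{thm:higher}(i), which contains Theorem~\ref{thm:main}(i).

\subsection{Passing to the infinite system}
Let $\Ree\gamma\ge0$ and $\Imm\gamma>0$. Since $\theta_m/m^2\to\infty$,
Lemma~\ref{lem:constants}(b) gives
$|K_{m,N}|\,|\Delta(\xi)|^{2\Ree\gamma}\le C^m$ for $\xi\in[-L,L]^m$. The regions
of the words in $\cW_m$ have total volume at most $(2L)^{m-n}/(m-n)!$.
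Lemma~\ref{lem:c} and Corollary~\ref{cor:Psi} therefore give
\begin{equation}\label{eq:Tbound}
 |T_m|\le\frac{(C\sigma^2)^m}{(m-n)!}\,e^{C\sigma^2},\qquad
 \sum_{m\ge n}|T_m|\le e^{C\sigma^2}.
\end{equation}
So $\sum_mT_m$ is jointly continuous in $(\gamma,x)$ for $\Ree\gamma\ge0$ and
$\Imm\gamma>0$.

Now take $\gamma$ as in Proposition~\ref{prop:finite}, and expand each $H_m(1)$ in
its Taylor series. By \eqref{eq:finite} and Cauchy's estimate, there is a constant
$D$ such that, for all $N\ge N_0(n,L)$, the terms of degree $d>DN^2$ contribute at
most
\[
 \sigma^{2N}e^{-N^2}\le e^{(\log\sigma)^2}
\]
to $\rho_N$. For fixed $\gamma$ this contribution tends to zero.

For the remaining terms use \eqref{eq:taylor}. The moduli of the homogeneous parts
of $\prod_iw(\xi_i)$ sum to at most $(1-\varepsilon^2L^2)^{-CNm}$. This is bounded
for $m\le N$ and tends to one for fixed $m$. By \eqref{eq:psibound}, the terms of
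degree at most $DN^2$ in $H_m(1)$ therefore obey the bound \eqref{eq:Tbound}.
Dominated convergence in $m$ and $d$ yields
\[
 |\rho_N(\gamma,x)|\le e^{C\sigma^2},\qquad \rho_N(\gamma,x)\longrightarrow\sum_{m\ge n}T_m.
\]
By conjugation, the bound also holds below the real axis. Lemma~\ref{lem:levinson}
now shows that the functions $\rho_N$ are bounded on compact subsets of
$\{\Ree\gamma>0\}$, uniformly in $N\ge N_0$ and in bounded $x$.

As in \citet{LQVV26}, Vitali's theorem removes the approximation: $\rho_N$
converges locally uniformly on $\{\Ree\gamma>0\}$ to a holomorphic function
$F(\gamma,x)$. Applying it again, to $F(\cdot,x^{(k)})$ with $x^{(k)}\to x$, shows
that $F$ is jointly continuous. For real $\gamma$, the correlation functions of
every order are locally bounded uniformly in $N$, so products of point counts in
bounded sets are uniformly integrable. Convergence in distribution therefore gives
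$F(\gamma,x)=\rho^{(n)}_{2\gamma}(x)$. The series and its conjugate extend $F$
continuously to $\ii\R\setminus\{0\}$. This proves Proposition~\ref{prop:series}.

It remains to reach $\gamma=0$. The bound \eqref{eq:Tbound} needs no lower bound
on $|\gamma|$, and $\sigma$ depends only on $\arg\gamma$. Apply
Lemma~\ref{lem:levinson} in the variable $\log\gamma$, on translates of one
rectangle. It shows that $F$ is bounded on every half-disk
$\{\Ree\gamma\ge0,\ 0<|\gamma|\le L\}$, uniformly for bounded $x$. As $\gamma\to0$
along the positive imaginary axis we have $\sigma=1$, and dominated convergence
gives
\[
 F(\gamma,x)\longrightarrow F(0,x):=\sum_{m\ge n}(2\pi)^{-m}\sum_{W\in\cW_m}c_W(1)\int_Wdy,
\]
locally uniformly in $x$. The limit is real, so it is also the limit along the
negative imaginary axis. Thus $F$ is a bounded harmonic function on the half-disk
whose boundary values extend to a jointly continuous function. It is the Poisson
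integral of these values, and so is jointly continuous at $\gamma=0$.

Finally, $\Xi_\beta$ converges in distribution to the Poisson process of intensity
$1/(2\pi)$ as $\beta\downarrow0$ \citep[Theorem~1.1]{AD14}. The uniform bounds for
all orders again give uniform integrability, and hence $F(0,x)=(2\pi)^{-n}$.

\subsection{Smoothness up to the imaginary axis}\label{sec:smooth}
For $k<m$ and $\xi_1,\ldots,\xi_k\in[x_1,x_n]$, H\"older's inequality gives
\[
 \int_{x_1}^{x_n}\prod_{i=1}^k|y-\xi_i|^{-1/m}\,dy
 \le\int_{-2L}^{2L}|y|^{-k/m}\,dy\le\frac{Cm}{m-k}.
\]
Integrating one variable at a time, we get
$\int_{[x_1,x_n]^{m-n}}|\Delta(\xi)|^{-1/m}\,dy\le C^m$. Hence $T_m$ is
holomorphic on $\{\Imm\gamma>0,\ \Ree\gamma>-1/(2m)\}$. On the intersection of this
set with a compact subset of $\Sigma$, Lemma~\ref{lem:constants} gives
\[
 |T_m|\le\frac{C^me^{\theta_m/(2m)}}{m!}\le C^mm^{-m/2}.
\]

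Let $Q$ be a compact subset of $\{\Ree\gamma\ge0,\ \Imm\gamma>0\}$. Use Cauchy's
estimate with radius $1/(2m)$ for large $m$, and with a fixed small radius for the
finitely many other $m$. This gives
\[
 \sum_m\max_Q|\partial_\gamma^rT_m|\le C^{r+1}r!+2^rr!\sum_mC^mm^{r-m/2}.
\]
In particular $F$ is smooth up to the axis. For $0<a<1/2$, the last sum is at most
$C_a\max_{t\ge1}t^{r-at}$. The maximum occurs where $at(1+\log t)=r$, and its $r$th
root is asymptotic to $r/(ea\log r)$. Since $r!^{1/r}\sim r/e$, letting
$a\uparrow1/2$ gives
\begin{equation}\label{eq:uppergamma}
 \limsup_{r\to\infty}\frac{\log r}{r^2}\max_Q|\partial_\gamma^rF|^{1/r}\le\frac4{e^2}.
\end{equation}
Near the positive real axis $F$ is holomorphic, and the same bound is immediate.
As $\partial_\beta=\frac12\partial_\gamma$, this proves \eqref{eq:upper} and
completes the proof of Theorem~\ref{thm:higher}(i).

\section{The terms of the pair series}\label{sec:terms}
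\begin{proof}[Proof of Proposition~\ref{prop:terms}]
Holomorphy follows from the absolute convergence of \eqref{eq:S}. Let $\J$ denote
integration over $v\in[-1,1]^{m-2}$ against the complex measure
$|\Delta(-1,1,v)|^{2\gamma}dv$, normalized to have mass one. With
$\xi=\frac\lambda2(-1,1,v)$,
\[
 T_m=c_{\X\Y^{m-2}\X}\,\frac{K_mS_m}{(m-2)!}\,\lambda^{\gamma m(m-1)+m-2}\,
 \sum_{d\ge0}\J[\psi_d(\xi)].
\]
By Lemma~\ref{lem:c}, it suffices to show that the last sum tends to
$e^{-\gamma\lambda^2/64}$. All estimates below are uniform on $Q_m$.

We first claim that
\begin{equation}\label{eq:dominate}
 |\J[\psi_d(\xi)]|\le C^dd^{-d/4}.
\end{equation}
Lemma~\ref{lem:loop}, with $M=m-2$, $\eta=1$ and $\alpha=1+2\gamma$, gives
\begin{equation}\label{eq:inner}
 2d\big(1+\gamma(m-1)\big)\J[f]=\J[\cR_{m-2}f]-\J[\cD f],\qquad f\in\cP_d,
\end{equation}
where all polynomials are evaluated at $v$. For $\Ree\gamma>1$ this is integration
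by parts, and it extends to $\Ree\gamma>-1/m$ by analyticity. For $f=p_\mu$, the
moduli of the coefficients of $\cD f$ sum to at most $Cd^2$. Those of $\cR_{m-2}f$
sum to at most $C(m^2d+md^2)$. Also $|1+\gamma(m-1)|\ge(m-1)\Imm\gamma$. Hence, for
a small constant $c_0>0$ and $d\le c_0m$, the term with $\cD$ can be absorbed,
giving
\[
 \max_{\mu\vdash d}|\J[p_\mu(v)]|\le Cm\max_{\mu\vdash d-2}|\J[p_\mu(v)]|.
\]
Odd degrees vanish by symmetry, so $|\J[p_\mu(v)]|\le(Cm)^{d/2}$. Since
$p_k(\xi)=(\lambda/2)^k(p_k(v)+1+(-1)^k)$, the same bound holds for
$\J[p_\mu(\xi)]$ with a larger $C$. Apply Cauchy--Schwarz in \eqref{eq:Psi}, using
\eqref{eq:energy} with $N=\infty$ and $\sum_{\mu\vdash d}1/z_\mu=1$. This proves
\eqref{eq:dominate} for $d\le c_0m$.

The total variation of $\J$ is $S_m(\Ree\gamma)/|S_m(\gamma)|$. By
Lemma~\ref{lem:constants}(c), the denominator is at least
$c^me^{-\vartheta_m\Ree\gamma}$. If $\Ree\gamma\ge0$, the numerator is at most
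$e^{-\vartheta_m\Ree\gamma}$ by part (a) of that lemma. If
$-3/(4m)\le\Ree\gamma<0$, it is at most $C^m$, because all gamma functions in
\eqref{eq:S} then have arguments in $[1/4,2]$. As $\vartheta_m\ge0$, the total
variation is at most $C^m$ in both cases. Together with \eqref{eq:psibound}, this
proves \eqref{eq:dominate} for $d>c_0m$.

Now fix $d$ and $f\in\cP_d$. We have seen that $m^{-d/2}\J[f]$ is bounded, and
$m^{d/2}\Lambda_{m,\infty}[f]$ is bounded by \eqref{eq:energy}. Keeping the leading
powers of $m$ in \eqref{eq:inner} and \eqref{eq:Lambda} gives
\begin{align*}
 d\,m^{-d/2}\J[f]&=m^{-(d-2)/2}\J[\partial_2f]+O(1/m),\\
 4d\,m^{d/2}\Lambda_{m,\infty}[f]&=m^{(d-2)/2}\Lambda_{m,\infty}[\partial_2f]+O(1/m).
\end{align*}
By induction, the two rescaled functionals tend to $2^{-k}$ and $8^{-k}$ on
$p_2^k$, and to zero on all other monomials. The constants $1+(-1)^k$ in
$p_k(\xi)$ affect only lower powers of $m$. Since $z_\mu=2^kk!$ for
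$p_\mu=p_2^k$,
\[
 \J[\psi_{2k}(\xi)]\longrightarrow
 \frac{(-2\gamma)^k}{2^kk!}\,8^{-k}\Big(\frac{\lambda^2}8\Big)^k
 =\frac1{k!}\Big(-\frac{\gamma\lambda^2}{64}\Big)^k.
\]
The odd terms vanish, and \eqref{eq:dominate} justifies summing the limits.
\end{proof}

\section{Separation of frequencies and completion of the proof}\label{sec:gap}
Let $F(\gamma)=\rho^{(2)}_{2\gamma}(0,\lambda)$ and fix $\gamma_0\in\ii(0,\infty)$.
By translation invariance, $F=\sum_mT_m$ with $x=(-\lambda/2,\lambda/2)$. Put
\[
 \omega_m=\theta_m+\vartheta_m-m(m-1)\log\lambda,\qquad t_m=T_m(\gamma_0).
\]
By Proposition~\ref{prop:terms} and Lemma~\ref{lem:constants}, for large $m$ we
have $t_m\ne0$ and
\begin{equation}\label{eq:gaps}
 |t_{m+1}/t_m|\asymp1/m,\qquad \omega_{m+1}-\omega_m=2m\log m+O(m).
\end{equation}
In particular $|t_m|=e^{-m\log m+O(m)}$ and $\omega_m\sim m^2\log m$. Write
\[
 T_m(\gamma_0+z)=t_me^{-\omega_mz}R_m(z).
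\]
The same results show that $R_m(\ii u/m)\to1$ for each real $u$, and that
$|R_m(z)|\le Cm^{C|z|}$ for small $|z|$ with $\Ree z\ge-3/(4m)$. So for every
sufficiently small $\delta\in(0,1)$ and all large $m$,
\begin{equation}\label{eq:Rm}
 |R_m(z)|\le Cm^{1/8}\qquad\text{when }-\frac3{4m}\le\Ree z\le0,\quad|\Imm z|\le\delta.
\end{equation}
We isolate one term with a Gaussian wave packet, as in the
Fourier--Bros--Iagolnitzer test for analyticity.

\begin{lemma}[Extraction of one term]\label{lem:packet}
Let $\Phi_m(z)=e^{m^2z^2+\omega_mz}$. For $\delta$ as in \eqref{eq:Rm},
\[
 \int_{-\delta}^\delta F(\gamma_0+\ii u)\Phi_m(\ii u)\,du=(\sqrt\pi+o(1))\,\frac{t_m}m .
\]
\end{lemma}
\begin{proof}
Integrate $\sum_jT_j$ term by term. The term $j=m$ gives
\[
 \frac{t_m}m\int_{-m\delta}^{m\delta}R_m(\ii u/m)e^{-u^2}\,du=(\sqrt\pi+o(1))\,\frac{t_m}m,
\]
by dominated convergence, since $|R_m(\ii u/m)|\le Ce^{C|u|}$. By \eqref{eq:gaps}
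and \eqref{eq:Rm}, the terms $j>m$ give at most
$Cm^{-1}\sum_{j>m}|t_j|j^{1/8}=o(|t_m|/m)$.

Fix $j_0$ so large that \eqref{eq:gaps} and \eqref{eq:Rm} hold from $j_0$ on, and
$3/(4j_0)\le\delta/2$. For $j<m$, move the segment of integration to
$\Ree z=-s_j$, where $s_j=3/(4\max(j,j_0))$. On the two horizontal sides,
$|e^{m^2z^2}|\le e^{-3m^2\delta^2/4}$. Also $\omega_m\ge\omega_j$ for large $m$.
Hence all horizontal sides, together with the terms $j<j_0$, contribute
$O(e^{-cm^2})=o(|t_m|/m)$.

For $j_0\le j<m$, the shifted segment contributes at most
\[
 Cm^{-7/8}|t_j|\exp\big(m^2s_j^2-(\omega_m-\omega_j)s_j\big).
\]
By \eqref{eq:gaps},
\[
 \log|t_j/t_m|\le(m-j)(\log m+C),\qquad \omega_m-\omega_j\ge(m^2-j^2)(\log m-C).
\]
Moreover $m^2s_j\le2(m^2-j^2)$ and $(m+j)s_j\ge3/2$. For large $m$ the contribution
is therefore at most $Cm^{-7/8}|t_m|(C/\sqrt m)^{m-j}$. Its sum over $j$ is
$O(m^{-11/8}|t_m|)$.
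\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) and the upper bound in (ii) were proved in Section~\ref{sec:limit}. For
the lower bound, assume by symmetry that $I\subset\ii(0,\infty)$. Choose $\gamma_0$
and $\delta$ as above so that $2(\gamma_0+\ii u)\in I$ for $|u|\le\delta$, and put
\[
 M_r=\max_{|u|\le\delta}|F^{(r)}(\gamma_0+\ii u)|,\qquad m=\lfloor2r/\log r\rfloor.
\]
We continue $F$ approximately to the left by its Taylor polynomial, a device from
\citet[Section~3.1]{Hormander90}. The function
\[
 P(s,u)=\sum_{k<r}F^{(k)}(\gamma_0+\ii u)\frac{(-s)^k}{k!}
\]
satisfies
\[
 (\partial_s-\ii\partial_u)\big(P(s,u)\Phi_m(\ii u-s)\big)
 =F^{(r)}(\gamma_0+\ii u)\frac{(-s)^{r-1}}{(r-1)!}\,\Phi_m(\ii u-s).
\]
Integrate this over $0\le s\le\delta/2$, $|u|\le\delta$. The side $s=0$ gives the
integral in Lemma~\ref{lem:packet}. On the other three sides we have
$|\Phi_m|\le e^{-cm^2}$, and $|P|\le e^{Cr\log r}$ by \eqref{eq:uppergamma}. Since
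$r\log r=o(m^2)$, these sides contribute $o(|t_m|/m)$. Inside the rectangle,
$|\Phi_m|\le e^{-(\omega_m-m^2)s}$. Therefore
\[
 (\sqrt\pi+o(1))\,\frac{|t_m|}m\le2\delta M_r\,(\omega_m-m^2)^{-r}.
\]
Now $m\log m\sim2r$, so $|t_m|^{1/r}\to e^{-2}$ and $\omega_m-m^2\sim4r^2/\log r$.
Hence $M_r^{1/r}\ge(1+o(1))\,4r^2/(e^2\log r)$. Returning to $\beta=2\gamma$ gives
\eqref{eq:growth}.

For (iii), suppose that the Taylor series at $\gamma_0$ converges to $G$ in some
disk. All derivatives of $F-G$ vanish at $\gamma_0$. By \eqref{eq:uppergamma},
$|(F-G)^{(r)}|\le C^{r+1}r!^2$ on a closed right half-disk centered at $\gamma_0$.
Taylor's formula gives there
\[
 |(F-G)(\gamma_0+z)|\le C\inf_r(C|z|)^rr!\le Ce^{-c/|z|}.
\]
Take a disk in this half-disk that is tangent to the axis at $\gamma_0$. The
integral of $\log|F-G|$ over its boundary is $-\infty$, so $F=G$ in the disk, and
hence in the half-disk. Then $|F^{(r)}|\le C^{r+1}r!$ on an interval of the axis,
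contradicting \eqref{eq:growth}. Finally, a continuation across $\beta=0$ would
also be a continuation across nearby points of the axis.
\end{proof}

\section{The natural boundary of higher correlations}\label{sec:higher}
Let $n\ge3$. After a translation and a dilation, assume $x_1=0$ and $x_n=1$. With
$\kappa_m=\gamma m(m-1)+m-n$, the series \eqref{eq:series} gives, for real $t$,
\begin{equation}\label{eq:tseries}
 F(\gamma,e^tx)=\sum_{m\ge n}\sum_{d\ge0}\tau_{m,d}\,e^{(\kappa_m+d)t},\qquad
 \tau_{m,d}=K_m\sum_{W\in\cW_m}c_W\int_W|\Delta(\xi)|^{2\gamma}\psi_d(\xi)\,dy.
\end{equation}
On compact subsets of $\{\Ree\gamma\ge0,\ \Imm\gamma>0\}$, the estimates leading to
\eqref{eq:Tbound} give
\begin{equation}\label{eq:tau}
 |\tau_{m,d}|\le\frac{C^{m+d}}{m!}\,d^{-d/4}e^{-\theta_m\Ree\gamma}.
\end{equation}
Since $\theta_m/m^2\to\infty$, the series \eqref{eq:tseries} is holomorphic in
$(\gamma,t)$ on $\{\Ree\gamma>0,\ \Imm\gamma>0\}\times\C$. In place of
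Proposition~\ref{prop:terms} we use a lower bound, and we separate the terms by
their frequencies in $t$.

\begin{lemma}[Lower bound for the leading coefficients]\label{lem:lower}
For every nondegenerate compact interval $I\subset\ii(0,\infty)$ there is $c>0$
such that $\max_{\gamma\in I}|\tau_{m,0}|\ge c^m/m!$ for all large $m$.
\end{lemma}
\begin{proof}
For $y\in[0,1]^{m-n}$, let $W(y)$ be the word of $(x,y)$, and put
$\mathcal H(y)=-\log\Delta(x,y)^2-\vartheta_m$. By Lemma~\ref{lem:constants}(a),
$\mathcal H\ge0$. Define
\[
 f_m(\gamma)=\int c_{W(y)}(q)\,e^{-\gamma\mathcal H(y)}\,dy,\qquad
 J_m(\gamma)=\int e^{-\gamma\mathcal H(y)}\,dy.
\]
Then $\tau_{m,0}=K_me^{-\gamma\vartheta_m}f_m/(m-n)!$. As $|K_m|\ge c^m$ on $I$, it
suffices to prove $\max_I|f_m|\ge c^m$.

Configurations with $\mathcal H=o(m^2)$ are asymptotically extremal for the
transfinite diameter of $[0,1]$. Their empirical measures converge to the arcsine
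law, the unique minimizer of the logarithmic energy
\citep[Chapters~I and~III]{ST97}. So there is $\eta>0$ such that, for large $m$,
the inequality $\mathcal H<\eta m^2$ forces at least $\eta m$ of the $y_j$ into
each of $(x_1,x_2)$ and $(x_{n-1},x_n)$. By Lemma~\ref{lem:c}, for
$\gamma=\frac12+\ii v$ with $v$ in a compact subset of $[1,\infty)$,
\begin{equation}\label{eq:fJ}
 f_m(\gamma)=\Pi(q)^2J_m(\gamma)+O(e^{-\pi\eta mv})+O(C^me^{-\eta m^2/2}).
\end{equation}

Next, $J_m(1)\ge c^m$. To see this, let $P_0,P_1,\ldots$ be the orthonormal
polynomials for the weight $y^2(1-y)^2$ on $[0,1]$. The determinantal formula for
the correlations of the $(m-2)$-point Jacobi ensemble at $\beta=2$
\citep[Chapter~5]{Forrester10} reads
\[
 \frac{(m-2)!}{(m-n)!}\,\frac{J_m(1)}{\widehat S_m(1)}
 =\prod_{i=2}^{n-1}x_i^2(1-x_i)^2\cdot
 \det\Big[\sum_{k<m-2}P_k(x_i)P_k(x_j)\Big]_{i,j=2}^{n-1}.
\]
The matrix is positive definite for $m\ge n$ and increases with $m$, and
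$\widehat S_m(1)\ge c^m$ by Lemma~\ref{lem:constants}(c).

Since $|J_m|\le1$ for $\Ree\gamma\ge0$, the Poisson inequality on
$\{\Ree\gamma>\frac12\}$ gives, for every $V>1$,
\[
 -Cm\le\log J_m(1)\le\frac1{2\pi}\int_1^V\frac{\log|J_m(\frac12+\ii v)|}{\frac14+v^2}\,dv,
\]
with $C$ independent of $V$. The integral of $v/(\frac14+v^2)$ diverges. So for a
large fixed $V$ there are $v_m\in[1,V]$ with
$|J_m(\frac12+\ii v_m)|\ge e^{-\eta mv_m}$. By \eqref{eq:fJ},
$|f_m(\frac12+\ii v_m)|\ge c^m$ for large $m$.

Choose a closed rectangle in $\{\Ree\gamma\ge0,\ \Imm\gamma>0\}$ whose left side
contains $I$ and whose interior contains $\frac12+\ii[1,V]$. On it
$|f_m|\le C^m$, and the two-constants theorem gives $\max_I|f_m|\ge c^m$ with a
smaller $c$.
\end{proof}

\begin{lemma}[No joint continuation]\label{lem:nojoint}
The function $F(\gamma,e^tx)$ has no holomorphic continuation to $O\times\C$ for
any disk $O$ centered on $\ii(0,\infty)$.
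\end{lemma}
\begin{proof}
Suppose it has one, and let $I\subset O\cap\ii(0,\infty)$ be a nondegenerate
compact interval. For $\gamma\in I$, the function $f(t)=F(\gamma,e^tx)$ is then
entire, and bounded on compact sets uniformly in $\gamma$. By continuity it equals
the series \eqref{eq:tseries} for real $t$. Fix $R\ge1$. Below, only the constants
$C_R$ depend on $R$.

Let $\varphi$ be the density of a sum of $m$ independent uniform variables on
$[0,R/m]$; compare \citet[Section~1.3]{Hormander90}. For $k\le m$, its $k$th
distributional derivative has total variation at most $(2m/R)^k$. Its transform
satisfies
\[
 \widehat\varphi(\zeta):=\int e^{\zeta t}\varphi(t)\,dt
 =\Big(\frac{e^{R\zeta/m}-1}{R\zeta/m}\Big)^m,\qquad
 |\widehat\varphi(\zeta)|\le e^{R(\Ree\zeta)_+}\min\Big(1,\frac{2m}{R|\zeta|}\Big)^m.
\]
For $u\in[0,1]$, put $\zeta_{j,d}=\kappa_j+d-\kappa_m$ and consider
\begin{equation}\label{eq:test}
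 \int e^{-\kappa_m(t+u)}f(t+u)\varphi(t)\,dt
 =\sum_{j,d}\tau_{j,d}\,e^{\zeta_{j,d}u}\,\widehat\varphi(\zeta_{j,d}).
\end{equation}
Cauchy's estimate gives $|f^{(k)}|\le C_R(m/R)^k$ on $[0,R+1]$ for $k\le m$. Also
$\Ree\kappa_m\ge0$ and $|\kappa_m|\ge cm^2$. After $m$ integrations by parts, the
left side of \eqref{eq:test} is bounded by
\[
 C_R(cm^2)^{-m}(3m/R)^m\le C_R(C/R)^m/m!.
\]

On the right side, $\Ree\zeta_{j,d}=j-m+d$ and $|\Imm\zeta_{j,d}|\ge cm|j-m|$. By
\eqref{eq:tau}, the terms with a given $j\ne m$ sum to at most
\[
 C_R\,\frac{C^j}{j!}\,e^{(R+1)(j-m)_+}\Big(\frac C{R|j-m|}\Big)^m.
\]
For $j=m+i$ use $j!\ge m!\,i!$. For $j=m-i$ use $m!/j!\le m^i\le e^mi^m$. It follows
that all terms with $j\ne m$ together are also at most $C_R(C/R)^m/m!$.

The terms with $j=m$ sum to $G(e^u)$, where
$G(s)=\sum_d\tau_{m,d}\widehat\varphi(d)s^d$. We have shown that
$|G|\le C_R(C/R)^m/m!$ on $[1,e]$. By \eqref{eq:tau}, $|G|\le C_RC^m/m!$ on
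$\{|s|\le3\}$. The two-constants theorem gives an absolute $\omega>0$ with
\[
 |\tau_{m,0}|=|G(0)|\le C_R\,(CR^{-\omega})^m/m!,\qquad\gamma\in I.
\]
For large $R$ this contradicts Lemma~\ref{lem:lower} as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(ii)]
The case $n=2$ is Theorem~\ref{thm:main}, so let $n\ge3$. For rational $v>0$,
expand $F(\gamma,e^tx)$ in powers of $\gamma-(v/2+\ii v)$. By
Lemmas~\ref{lem:hartogs} and~\ref{lem:nojoint}, the radius of convergence is
exactly $v/2$ for all $t$ outside a set $E_v$ of capacity zero. For real
$t\notin E_v$, the only point of the circle of convergence outside the open right
half-plane is $\ii v$, so $\ii v$ is a singular point.

The union of the sets $E_v$ has capacity zero, and so does its image under
$t\mapsto e^t$. For $s>0$ outside this image, the singular points of $F(\cdot,sx)$
are dense in $\ii(0,\infty)$. By conjugation they are dense in the whole imaginary
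axis.
\end{proof}

\setlength{\bibsep}{3pt}
\end{document}
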